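# Sharp localization thresholds for the Lyapunov center theorem and for center manifolds in nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannon and Scheel proved a center manifold theorem and a Lyapunov center theorem for convolution equations with differentiable, exponentially localized kernels. The second theorem says that all small bounded solutions are periodic. We prove it assuming only a finite second moment, and show that no weaker moment condition suffices. Our hypothesis also covers the fractional Laplacian. For the center manifold theorem, we remove the smoothness assumption on the kernel and the loss of a derivative. We show that in this theorem no subexponential weight can replace the exponential one.

## 1. Introduction

We study small solutions $u\in L^\infty(\mathbb R,\mathbb R^n)$ of
$$u=K*u+J*g(u).\tag{1}$$
Here $K\in L^1(\mathbb R,\mathbb R^{n\times n})$, $J$ is a finite real matrix-valued measure, and $g(0)=0$. Write
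$$\hat K(\xi)=\int K(x)e^{-i\xi x}dx,\qquad \Lambda=\mathrm{Id}-\hat K,\qquad d=\det\Lambda,\qquad Lu=u-K*u .$$
Put $\tau_tu=u(\cdot+t)$ and $\langle x\rangle=1+|x|$. Let $X$ be the space of measurable functions with
$$\|w\|_X=\operatorname{ess\,sup}\,\langle x\rangle^{-2}|w(x)|<\infty .$$

Equation (1) includes the three nonlinear equations of Cannon and Scheel [CS]. These are $J=\delta_0\mathrm{Id}$, $J=K$, and $u=\mathbf k*(Au+N(u))$.

### Previous results

Faye and Scheel [FS] constructed center manifolds for kernels with $K,K'\in L^1(e^{\eta_0|x|}dx)$. Under the same assumption on the kernel, [CS] proves two theorems.

* **Center manifolds** [CS, Theorem 5]. A $C^k$ nonlinearity gives a $C^k$ reduced vector field when $J=K$. For $J=\delta_0\mathrm{Id}$, the field obtained in the original coordinates is $C^{k-1}$.
* **Lyapunov center theorem** [CS, Theorem 8]. Suppose $\mathbf k$ is even, $N$ is $C^1$, and $d$ has just one pair of real zeros, both simple. Then all small bounded solutions are periodic and belong to one family.

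Section 6 of [CS] asks whether the loss of a derivative, the regularity of the kernel, and the exponential localization can be removed. It singles out the difficulty of capturing *all* small bounded solutions under moment conditions.

Truong, Wahlén and Wheeler [TWW] (see also [JTW]) replaced the condition on $K'$ by a Fredholm property, which they verified for Whitham kernels. They work in Sobolev spaces and still need exponential localization. So does the theory for one-sided kernels in [MMNM]. Without exponential localization, particular solutions have been constructed, such as spikes [ST] and periodic waves [J, BGQ]. I know of no general classification of small solutions in that setting.

### New results

Consider the following hypotheses.

* **(H1)** $K$ and $J$ are even, and the Lipschitz constant of $g$ on $\{|u|\le r\}$ tends to $0$ as $r\to0$.
* **(H2)** The real zeros of $d$ are $\pm\omega$, with $\omega>0$ and $d'(\omega)\ne0$.
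* **(H3)** $K=K_1+K_0$ and $J=J_1+J_0$, where $\int\langle x\rangle^2(|K_1|\,dx+d|J_1|)<\infty$, and $K_0,J_0\in L^1$ have Fourier transforms supported in a compact subset of $(-\omega,\omega)$.

Hypothesis (H3) holds whenever $K$ and $J$ have finite second moments. It requires only integrability at low frequencies, and it makes $d$ of class $C^2$ near $\pm\omega$. The condition on $g$ holds if $g\in C^1$ and $Dg(0)=0$.

**Theorem 1.** *Assume (H1)–(H3). There are $r,A_0>0$ and solutions $u_A(x)=U_A(\kappa(A)x)$ of (1), for $0\le A<A_0$, with the following properties. Each $U_A$ is even, continuous and $2\pi$-periodic. Both $U_A$ and $\kappa(A)$ depend continuously on $A$, with $U_0=0$ and $\kappa(0)=\omega$. Moreover:*

*(a) Every solution with $\|u\|_\infty\le r$ is a translate of exactly one $u_A$.*

*(b) There are $\varphi\in C_c^\infty$ and $e\in\mathbb R^n$ such that, with $s=\varphi*(e\cdot u)$, the map $u\mapsto(s(0),s'(0))$ is bi-Lipschitz from this set of solutions, with the norm of $X$, onto a neighborhood of $0\in\mathbb R^2$. It conjugates translation to the flow of an equation $s''+\omega^2s=F(s,s')$ with $F$ Lipschitz.*

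**Corollary.** *Let $0<\alpha<1$, $f\in C^1$, $f(u_*)=0$ and $f'(u_*)>0$. Every solution of $(-\Delta)^\alpha u=f(u)$ on $\mathbb R$ with $\|u-u_*\|_\infty$ sufficiently small is periodic, and is even after a translation. Up to translation, these solutions form a single one-parameter family.*

Solà-Morales asked whether bounded solutions of this equation are always layers, ground states or periodic, as they are for $\alpha=1$. According to [CCM], this was known only for two integrable equations with $\alpha=1/2$ [AT, T]. The corollary answers the question near every equilibrium with $f'(u_*)>0$.

The second moment in Theorem 1 is optimal.

**Theorem 2.** *Let $W\ge0$ be measurable and locally bounded, with $W(x)=o(x^2)$ as $|x|\to\infty$. There are smooth even scalar kernels $K,J$, with derivatives of every order $\ge0$ in $L^1((W+\langle x\rangle)dx)$, such that (H2) holds and*
$$u=K*u+J*u^3$$
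*has non-periodic solutions of arbitrarily small supremum norm.*

This example can be written as $u=\mathbf k*(u+N(u))$ with $\mathbf k=\begin{pmatrix}K&J\\0&0\end{pmatrix}$ and $N(u)=(0,u_1^3)$. It therefore also applies to the form of equation in [CS].

The next two theorems do not assume (H1) or (H2). Let $C_\eta$ be the space of continuous functions with $\sup e^{-\eta|x|}|u(x)|<\infty$.

**Theorem 3.** *Suppose $\int e^{\eta_0|x|}(|K|\,dx+d|J|)<\infty$ for some $\eta_0>0$. Let $g\in C^k$, $1\le k<\infty$, with $Dg(0)=0$. For every small $\eta>0$, the kernel $E$ of $L$ in $C_\eta$ has finite dimension, equal to the number of real zeros of $d$ counted with multiplicity.*

*There are $r>0$, a bounded projection $Q:C_\eta\to E$, a $C^k$ map $\Phi:E\to C_\eta$, and a $C^k$ vector field on $E$ with global flow $\phi_t$, such that*
$$Q\Phi(v)=v,\qquad\Phi(0)=0,\qquad D\Phi(0)v=v,\qquad\tau_t\Phi(v)=\Phi(\phi_tv).$$
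*A continuous $u$ with $\|u\|_\infty\le r$ solves (1) if and only if $u\in\Phi(E)$.*

**Theorem 4.** *Let $W\ge1$ be measurable, with $\sup e^{-\eta|x|}W(x)<\infty$ for every $\eta>0$. There is a scalar equation (1) with the following properties.*

* *$K,J\in L^1(W\,dx)$, $g\in C^1$ and $g'(0)=0$.*
* *$d$ has exactly one real zero, and it is simple.*
* *For every $r>0$, the set of continuous solutions with $\|u\|_\infty\le r$, under locally uniform convergence, admits no continuous injection into $\mathbb R$.*

Thus Theorem 3 with $k=1$ fails for every subexponential weight, even topologically. These results answer the three questions of [CS] quoted above. We neither use nor extend the linear Fredholm theorems of that paper.

**Idea of the proof of Theorem 1.** A solution of a reversible second-order ODE is even about each critical point, so two critical points force periodicity. We make this classical argument quantitative. If the local error in each reflection is at most $\delta$, the error at distance $y$ is $O(\delta\langle y\rangle^2)$. A kernel with a second moment can absorb this growth. The equation then improves the local bound to $\delta/2$, so $\delta=0$.

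## 2. Linear estimates

We use Wiener's lemma [GRS] in two forms. Let $\mathcal A_p=\mathbb C\delta_0+L^1(\langle x\rangle^pdx)$, for $p=0,2$.

* A square matrix over $\mathcal A_p$ is invertible over $\mathcal A_p$ if its Fourier transform is invertible on $\mathbb R\cup\{\infty\}$.
* If the transform of a matrix over $\mathcal A_0$ is invertible on a compact interval, its inverse agrees there with the transform of an $L^1$ function.

Convolution with a measure of finite second moment is bounded on $X$. In Sections 2–4 we rescale so that $\omega=1$.

**Lemma 5.** *Under (H1)–(H3), equation (1) is equivalent to an equation*
$$u=K_1*u+J_1*g(u)+H*g(u)$$
*with real even kernels. Here $K_1,J_1$ have finite second moments, $K_1$ satisfies (H2), $H\in L^1$, and $\operatorname{supp}\hat H\subset[-b,b]$ for some $b<1$.*

*Proof.* We may take the summands in (H3) real and even. Fix $b<1$ with $\hat K_0,\hat J_0$ supported in $(-b,b)$.

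Let $\zeta$ be a real even Schwartz function with $\zeta(0)=1$ and $\hat\zeta$ compactly supported. The function $K_0\,\zeta(\lambda\,\cdot)$ has a finite second moment and tends to $K_0$ in $L^1$ as $\lambda\to0$. For small $\lambda$ its transform is supported in $[-b,b]$. Moving this function from $K_0$ to $K_1$, we may assume that $\Lambda_1=\mathrm{Id}-\hat K_1$ is invertible on $[-b,b]$. Elsewhere $\Lambda_1=\Lambda$, so $K_1$ satisfies (H2).

By Wiener's lemma, $\hat K_0\Lambda^{-1}$, extended by zero outside $[-b,b]$, equals $\hat\Gamma$ for some $\Gamma\in L^1$. We have $(\mathrm{Id}+\hat\Gamma)\Lambda=\Lambda_1$, and $\mathrm{Id}+\hat\Gamma$ is invertible on $\mathbb R\cup\{\infty\}$. Convolving $Lu=J*g(u)$ with the invertible element $\delta_0\mathrm{Id}+\Gamma$ gives the claim, with $H=J_0+\Gamma*J$. ∎

From here through Section 4, $K$, $\Lambda$, $d$ and $L$ refer to the kernel $K_1$ of Lemma 5.

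Since $d'(1)=\operatorname{tr}(\operatorname{adj}\Lambda(1)\,\Lambda'(1))\neq0$, the real matrix $\Lambda(1)$ has a one-dimensional kernel. This kernel is spanned by a unit vector $e$, and
$$\Lambda'(1)e\notin\operatorname{ran}\Lambda(1).\tag{2}$$
Fix a real even $\varphi\in C_c^\infty$ with $\hat\varphi(1)=1$. Put $Sw=\varphi*(e\cdot w)$ and $I=[-10,10]$.

**Lemma 6.** *There is a constant $C$ such that, for every $\eta>0$, there are $\varepsilon_\eta,C_\eta>0$ with the following property. If $w\in X$, $\mu\ge0$ and $\|Lw\|_X\le\varepsilon_\eta\|w\|_X+\mu$, then $\sigma=Sw$ satisfies*
$$\|w\|_X\le C(\|\sigma\|_X+\mu),\tag{3}$$
$$\sup_I|\sigma''+\sigma|\le\eta\|\sigma\|_X+C_\eta\mu.\tag{4}$$

*Proof.* The matrix $\Lambda^T\Lambda+\hat\varphi^2ee^T$ is positive definite on $\mathbb R\cup\{\infty\}$. Wiener's lemma therefore gives $P_1,P_2$ with entries in $\mathcal A_2$ such that
$$w=P_1*Lw+P_2*Sw\qquad(w\in X).\tag{5}$$
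This proves (3) when $\varepsilon_\eta$ is small.

Next let $w\in X$ satisfy $Lw=0$. A formula like (5) also holds when $\varphi$ is replaced by an even Schwartz function whose transform equals $1$ at $\pm1$ and is supported arbitrarily near $\pm1$. Hence $\hat w$ is supported in $\{\pm1\}$. So $w=p_+e^{ix}+p_-e^{-ix}$, with polynomials $p_\pm$ of degree at most two, and $L$ annihilates each summand. Now
$$L(pe^{ix})=e^{ix}\big(\Lambda(1)p-i\Lambda'(1)p'-\tfrac12\Lambda''(1)p''\big).$$
If $p_+$ had positive degree, its two leading coefficients would contradict (2). The same holds for $p_-$. Thus $(Sw)''+Sw=0$.

We claim that for each $\eta'>0$ there is $C'$ with
$$|(Sw)''(0)+Sw(0)|\le\eta'\|w\|_X+C'\|Lw\|_X\qquad(w\in X).$$
Otherwise there are $w_j$ with $\|w_j\|_X=1$, $\|Lw_j\|_X\to0$, and left side at least $\eta'$. The space $X$ is the dual of $L^1(\langle x\rangle^2dx)$. Both $L$ and the functional $w\mapsto(Sw)''(0)+Sw(0)$ are weak-* continuous. A weak-* limit point of $(w_j)$ then contradicts the preceding paragraph.

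Apply the claim to $\tau_tw$ for $t\in I$, and use (3). Choosing first $\eta'$ and then $\varepsilon_\eta$ small gives (4). ∎

We write $\|\sigma\|_{C^2(I)}=\max_{j\le2}\sup_I|\sigma^{(j)}|$. Variation of constants gives
$$\|\sigma\|_{C^2(I)}\le C\Big(|\sigma(0)|+|\sigma'(0)|+\sup_I|\sigma''+\sigma|\Big).\tag{6}$$

## 3. Propagation of approximate reflection symmetry

For a real function $s\in C^3(\mathbb R)$, put
$$\rho=\big((s')^2+(s'')^2\big)^{1/2},\qquad\sigma_c(y)=s(c+y)-s(c-y).$$
The next lemma assumes no lower bound on the amplitude $\rho$.

**Lemma 7.** *Let $0<\theta\le1/100$ and $\delta\ge0$. Suppose that*

*(i) $|s'''+s'|\le\theta\rho+\delta$ on $\mathbb R$;*

*(ii) $\|\sigma_c\|_{C^2(I)}\le\delta$ whenever $s'(c)=0$.*

*Then, with $C$ depending only on $\theta$:*

*(A) $\rho(x')\le4\rho(x)+C\delta\langle x-x'\rangle$ for all $x,x'$;*

*(B) $\|\sigma_c\|_X\le C\delta$ whenever $s'(c)=0$;*

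*(C) for every $x$ there is $T$ with $|2\pi/T-1|\le2\theta$ and $\|\tau_{x+T}s-\tau_xs\|_X\le C\delta$.*

*If $\delta=0$ and $s$ is not constant, then $\rho>0$ and $s$ is periodic. Its minimal period $T$ satisfies $|2\pi/T-1|\le2\theta$, and it has exactly two critical points per period.*

*Proof.* Write $Z=s''+is'=\rho e^{i\vartheta}$. Then $Z'=iZ+(s'''+s')$, so
$$|\rho'|\le\theta\rho+\delta\ \text{ a.e.},\qquad|\vartheta'-1|\le\theta+\delta/\rho\ \text{ where }\rho>0.\tag{7}$$

Assume first that $\delta>0$. Call $x$ *large* if $\rho(x)\ge2\delta/\theta$. By (7), $\log(\rho+\delta/\theta)$ is $\theta$-Lipschitz. So if $x$ is large, then on $[x-20,x+20]$
$$\tfrac12\rho(x)\le\rho\le2\rho(x),\qquad|\vartheta'-1|\le2\theta,\qquad|s'''|\le3\rho(x).\tag{8}$$
In this interval the critical points of $s$ are the points where $\vartheta\in\pi\mathbb Z$. Consecutive ones are between $3$ and $3.3$ apart, and every subinterval of length $3.3$ contains one.

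*One reflection.* Let $c$ be a large critical point, with neighboring critical points $c_\pm=c\pm\ell_\pm$. We claim that
$$|\ell_+-\ell_-|\le\frac{4\delta}{\rho(c)},\qquad|\rho(c_+)-\rho(c_-)|\le13\delta,\qquad|s(c_++t)-s(c_-+t)|\le10\delta\quad(|t|\le4).\tag{9}$$

By (ii), $|s'(c+\ell_-)|=|\sigma_c'(\ell_-)|\le\delta$. The points $c+\ell_-$ and $c_+$ are at most $0.3$ apart, and between them $|s''|=\rho|\cos\vartheta|\ge\rho(c)/4$. This gives the first inequality.

Also $|s''(c+\ell_-)-s''(c_-)|=|\sigma_c''(\ell_-)|\le\delta$. Moving from $c+\ell_-$ to $c_+$ changes $s''$ by at most $12\delta$. Since $\rho=|s''|$ at critical points, the second inequality follows.

For the third, compare $s$ successively at $c_++t$, $c-\ell_+-t$, $c_--t$ and $c_-+t$. The three errors are at most $\delta$, $8\delta$ and $\delta$.

*Proof of (A).* We may assume that $x'$ is large. Move from $x'$ toward $x$ as far as possible through large points, and call the endpoint $x''$. Then $x''=x$ or $\rho(x'')=2\delta/\theta$. If $|x'-x''|\le20$, use (8). Otherwise choose critical points $c',c''$ in this segment, within distance $7$ of $x',x''$ respectively, and an even number of gaps apart. By (8) and (9),
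$$\rho(x')\le2\rho(c')\le2\rho(c'')+26\delta|x-x'|\le4\rho(x'')+26\delta|x-x'|.$$

*Proof of (B).* Let $y\ge0$ and $R=\rho(c)$. By (A), there is $C_1=C_1(\theta)$ with the following property. If $R\ge C_1\delta\langle y\rangle$, then every point within distance $2y+20$ of $c$ is large and satisfies $R/8\le\rho\le5R$.

If $R<C_1\delta\langle y\rangle$, then (A) gives $|s'|\le C\delta\langle y\rangle$ on $[c-y,c+y]$. Hence $|\sigma_c(y)|\le C\delta\langle y\rangle^2$.

Otherwise, number the critical points consecutively, with $c_0=c$. Write $c+y=c_j+t$ with $0\le j\le y/3$ and $0\le t\le3.3$. By (9), adjacent gaps differ by at most $32\delta/R$. Therefore
$$|(c_{-j}-t)-(c-y)|=|c_j+c_{-j}-2c|\le\sum_{i=0}^{j-1}(2i+1)\frac{32\delta}R=\frac{32j^2\delta}R.$$
Compare $s$ successively at $c_j+t$, $c_{-j}+t$, $c_{-j}-t$ and $c-y$. Using (9), (ii) and $|s'|\le5R$, we obtain
$$|\sigma_c(y)|\le10j\delta+\delta+160j^2\delta\le C\delta\langle y\rangle^2.$$

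*Proof of (C).* If $x$ is not large, take $T=2\pi$ and use (A). Otherwise take consecutive critical points $c<c'$ in $[x,x+7]$ and put $T=2(c'-c)$. The bound on $T$ follows from (8). Now apply (B) to the identity
$$s(t+T)-s(t)=\sigma_{c'}(t+T-c')-\sigma_c(t-c).$$

*The case $\delta=0$.* Statements (A) and (B) follow by letting $\delta\downarrow0$. By (7), either $\rho\equiv0$, or $\rho>0$ and $|\vartheta'-1|\le\theta$ everywhere. In the second case $s$ has consecutive critical points $c<c'$ and is even about both, so $T=2(c'-c)$ is a period. The angle $\vartheta$ increases by exactly $2\pi$ over this period, so $T$ is minimal. The remaining assertions, including (C), follow. ∎

## 4. Proof of Theorem 1

We prove a more general statement. Let $\mathcal B$ be the closed ball of radius $r$ about $0$ in $L^\infty$. Consider
$$Lu=N_1(u)+H*N_2(u),\qquad u\in\mathcal B.\tag{10}$$
Here $H$ is real and even, $\|H\|_{L^1}\le1$, and $\operatorname{supp}\hat H\subset[-b,b]$ with $b<1$. The maps $N_i:\mathcal B\to L^\infty$ vanish at $0$, commute with translations and with $x\mapsto-x$, and satisfy
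$$\|N_i(u)-N_i(\tilde u)\|_X\le\varepsilon\|u-\tilde u\|_X.\tag{11}$$
By translation invariance, they are also $\varepsilon$-Lipschitz in $L^\infty$. Put $\Pi u=(Su(0),(Su)'(0))$.

**Proposition 8.** *Let $0<\theta\le1/100$ with $b<1-2\theta$. There are $\varepsilon,c_0,C>0$, depending only on $K,\varphi,b,\theta$, such that (11) implies the following.*

1. *Every nonzero solution $u$ of (10) is periodic, with minimal period $T$ satisfying $|2\pi/T-1|\le2\theta$. The function $Su$ has exactly two critical points per period.*
2. *Any two solutions satisfy $\|u-\tilde u\|_X\le C|\Pi u-\Pi\tilde u|$. There is a $\frac12$-Lipschitz function $F:\mathbb R^2\to\mathbb R$, with $F(0)=0$, such that $s=Su$ solves $s''+s=F(s,s')$ for every solution $u$.*
3. *For $0\le A\le c_0r$ there is an even continuous solution $u_A$ with $\Pi u_A=(A,0)$ and $\|u_A\|_\infty\le CA$.*

An even perturbation of $K$ that is small in $L^1(\langle x\rangle^2dx)$ can be included in $N_1$. The classification therefore holds on a ball that is uniform under such perturbations.

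*Proof.* Constants $C$ do not depend on $\eta$, $\varepsilon$ or $r$. We choose $\eta$ in Lemma 6 small, and then $\varepsilon$ small depending on $\eta$. Fix a real even Schwartz function $\zeta$ with $\hat\zeta=1$ on $[-b,b]$ and with $\hat\zeta$ supported in a compact subset of $(-1+2\theta,1-2\theta)$.

**Part 1.** Let $u$ be a solution, and put
$$s=Su,\qquad m=H*N_2(u),\qquad\mu=\|m'\|_\infty.$$
Since $m=\zeta*m$, the number $\mu$ is finite. All derivatives of $s$ are bounded, so there is a least $\delta\ge0$ for which (i) and (ii) of Lemma 7 hold. We show that $\delta=0$.

*The low-frequency term.* Fix $x$ and take $T$ from Lemma 7(C). The function $w=\tau_{x+T}u-\tau_xu$ satisfies $\|Lw\|_X\le\varepsilon\|w\|_X+T\mu$. By (3), $\|w\|_X\le C(\delta+\mu)$.

Define $\psi_T$ by
$$\hat\psi_T(\xi)=\frac{i\xi\,\hat\zeta(\xi)}{e^{iT\xi}-1}.$$
On the support of $\hat\zeta$, the denominator vanishes only at $0$, and that zero is simple. So the $\psi_T$ form a bounded family of Schwartz functions, and $\zeta'=\tau_T\psi_T-\psi_T$. Consequently
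$$|\zeta'*N_2(u)(x)|=\big|\psi_T*\big(N_2(\tau_{x+T}u)-N_2(\tau_xu)\big)(0)\big|\le C\varepsilon(\delta+\mu).$$
Since $m'=H*\zeta'*N_2(u)$, we get $\mu\le C\varepsilon(\delta+\mu)$. Hence
$$\mu\le C\varepsilon\delta.\tag{12}$$

*Improving (i).* The quotient $w=(\tau_{x+h}u-\tau_xu)/h$ satisfies $\|Lw\|_X\le\varepsilon\|w\|_X+\mu$. Apply (4) and let $h\to0$. With Lemma 7(A) and (12), this gives
$$|s'''(x)+s'(x)|\le\eta\|\tau_xs'\|_X+C_\eta\mu\le4\eta\rho(x)+C(\eta+C_\eta\varepsilon)\delta.$$

*Improving (ii).* Let $s'(c)=0$ and put $w_c(y)=u(c+y)-u(c-y)$. By reflection invariance, $\|Lw_c\|_X\le\varepsilon\|w_c\|_X+\mu$. Also $Sw_c=\sigma_c$ and $\sigma_c(0)=\sigma_c'(0)=0$. By (6), (4), Lemma 7(B) and (12),
$$\|\sigma_c\|_{C^2(I)}\le C(\eta\|\sigma_c\|_X+C_\eta\mu)\le C(\eta+C_\eta\varepsilon)\delta.$$

Choose $\eta$ and $\varepsilon$ so that $4\eta\le\theta$ and $C(\eta+C_\eta\varepsilon)\le1/2$. Then (i) and (ii) hold with $\delta/2$ in place of $\delta$. Hence $\delta=0$, and $\mu=0$ by (12).

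By Lemma 7(B) and (3), $u$ is even about every critical point of $s$. If $s$ is constant, it follows that $u$ is constant. Then $|\Lambda(0)u|\le2\varepsilon|u|$ forces $u=0$. Otherwise the last assertion of Lemma 7 applies. By evenness about consecutive critical points, $u$ has the same minimal period as $s$.

**Part 2.** Let $u,\tilde u$ be solutions with minimal periods $T,\tilde T$, where we assign the period $2\pi$ to the zero solution. Put $\sigma=s-\tilde s$ and $\Delta=\|\sigma\|_{C^2(I)}$. We first show that
$$\|\tilde s'\|_\infty|T-\tilde T|\le C\Delta.\tag{13}$$

We may assume $\tilde u\neq0$. In the notation of Lemma 7, $Z(T)=Z(0)$, $\tilde Z(\tilde T)=\tilde Z(0)$ and $T<10$. Hence $|\tilde Z(T)-\tilde Z(\tilde T)|\le C\Delta$. On the other hand, $|T-\tilde T|\le0.3$ and $|\tilde\vartheta'-1|\le\theta$, so this distance is at least $\tilde\rho(0)|T-\tilde T|/2$. By (7) and periodicity, $\tilde\rho\le2\tilde\rho(0)$ everywhere. This proves (13).

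For $x=t+jT$ with $0\le t<T$ and $j\in\mathbb Z$, we have
$$\sigma(x)=\sigma(t)+\tilde s(t)-\tilde s\big(t+j(T-\tilde T)\big).$$
So (13) gives $\|\sigma\|_X\le C\Delta$.

The nonzero frequencies of the periodic function $N_2(u)$ lie outside the support of $\hat\zeta$. Thus $m$ is the constant $\hat H(0)\,(\zeta*N_2(u))(0)$, and similarly for $\tilde m$. Therefore $\|L(u-\tilde u)\|_X\le C\varepsilon\|u-\tilde u\|_X$. Lemma 6 with $\mu=0$ gives
$$\|u-\tilde u\|_X\le C\Delta,\qquad\sup_I|\sigma''+\sigma|\le C\eta\Delta.$$
For small $\eta$, (6) now yields
$$\Delta\le C|\Pi u-\Pi\tilde u|,\qquad|\sigma''(0)+\sigma(0)|\le\tfrac12|\Pi u-\Pi\tilde u|.\tag{14}$$
Define $F(\Pi u)=s''(0)+s(0)$, and extend $F$ to $\mathbb R^2$ with the same Lipschitz constant. Translation invariance gives the differential equation.

**Part 3.** This is a Lyapunov–Schmidt argument. Let $Y$ be the space of even continuous $2\pi$-periodic functions with values in $\mathbb R^n$. The substitution $u(x)=U(\kappa x)$ turns (10) into $L_\kappa U=\mathcal N_\kappa(U)$.

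Here $L_\kappa U=U-\kappa^{-1}K(\cdot/\kappa)*U$. This is a compact perturbation of the identity on $Y$, and it is norm continuous in $\kappa$.

The $N_i$ preserve uniform continuity, since they commute with translations and are Lipschitz in $L^\infty$. So $\mathcal N_\kappa$ maps the $r$-ball of $Y$ into $Y$, and it is $2\varepsilon$-Lipschitz. For fixed $U$, the map $\kappa\mapsto U(\kappa\,\cdot)$ is continuous into $X$. By (11) and dominated convergence, $\kappa\mapsto\mathcal N_\kappa(U)$ is continuous into $Y$.

Choose a real vector $z\notin\operatorname{ran}\Lambda(1)$, and define on $Y\times\mathbb R$
$$\mathcal L_\kappa(U,\lambda)=\big(L_\kappa U+\lambda z\cos,\ S[U(\kappa\,\cdot)](0)\big).$$
This operator is Fredholm of index zero, and Fourier series show that $\mathcal L_1$ is injective. So $\mathcal L_\kappa^{-1}$ exists and is uniformly bounded for $|\kappa-1|\le\kappa_0$, with $\kappa_0>0$ small.

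Restrict $\mathcal L_\kappa$ to pairs $(v\cos,\lambda)$ with $v\in\mathbb R^n$. Cramer's rule shows that the $\lambda$-component of $\mathcal L_\kappa^{-1}(0,1)$ is $d(\kappa)/D(\kappa)$, where $D$ is continuous and nonzero. By (H2), this component has opposite signs at $\kappa=1\pm\kappa_0$.

For small $\varepsilon$ and $0<A\le c_0r$, the contraction principle solves
$$(U,\lambda)=\mathcal L_\kappa^{-1}(\mathcal N_\kappa(U),A).$$
The solution is continuous in $\kappa$, with $\|U\|_\infty\le CA$ and $\lambda=A\,d(\kappa)/D(\kappa)+O(\varepsilon A)$. By the intermediate value theorem, $\lambda=0$ for some $\kappa$. This gives $u_A$. Finally put $u_0=0$. ∎

*Proof of Theorem 1.* By Lemma 5 and (H1), Proposition 8 applies on a small ball of radius $r_1$. We take $N_1(u)=J_1*g(u)$ and, after normalizing $H$, a constant multiple of $g(u)$ for $N_2(u)$.

Put $A_0=c_0r_1$. For $0<A<A_0$, let $2\pi/\kappa(A)$ be the minimal period of $u_A$. By (13) and (14), $\kappa$ is continuous on $(0,A_0)$. Applying the proposition with smaller $\theta$ on smaller balls shows that $\kappa(A)\to1$ as $A\to0$. By Part 2, $u_A$ is continuous in $A$ as an element of $X$. Hence $U_A=u_A(\cdot/\kappa(A))$ is continuous in $A$ as an element of $Y$.

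Since $|F(p)|\le|p|/2$, every nonzero orbit of $s''+s=F(s,s')$ turns around the origin with angular speed between $1/2$ and $3/2$. Its radius changes by a bounded factor during one turn.

Let $u\neq0$ be a solution with $\|u\|_\infty\le r$, where $r\le r_1$ is so small that this forces $\|Su\|_\infty<A_0$. By Part 1, the closed orbit $t\mapsto\Pi\tau_tu$ meets the positive horizontal axis in exactly one point $(A,0)$. By Part 2, the corresponding translate of $u$ is $u_A$. This proves (a).

Any sufficiently small $p\in\mathbb R^2$ flows to a point $(A,0)$ with $0\le A\le C|p|$. By uniqueness for the ODE, $p=\Pi\tau_tu_A$ for some $t$. So the image of $\Pi$ is a neighborhood of $0$. Since $\Pi$ is bounded and linear on $X$, Part 2 gives (b). ∎

*Proof of the Corollary.* After a shift and a scaling, the equation reads $(-\Delta)^\alpha u=u+g(u)$ with $g(0)=g'(0)=0$. For bounded $u$ this is equivalent to $u=2G*u+G*g(u)$. Here $G$ is the resolvent kernel of the symmetric stable semigroup. It is an even probability density with $\hat G=(1+|\xi|^{2\alpha})^{-1}$.

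Then $d=(|\xi|^{2\alpha}-1)/(|\xi|^{2\alpha}+1)$, which satisfies (H2) with $\omega=1$. Take $\hat\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $G_0=\zeta*G$. The transform of $G-G_0$ is smooth and has an integrable fourth derivative. So $x^4(G-G_0)$ is bounded, and (H3) holds. ∎

## 5. Proof of Theorem 2

We add narrow bumps to a linear dispersion relation. Each bump produces a sideband bifurcation from the periodic family.

**The kernels.** Replace $W$ by $W+\langle x\rangle$. Fix the following functions.

* $\Lambda_0$ is real, smooth and even. It equals $\xi-1$ on $[\frac12,\frac32]$, equals $1$ for large $\xi$, and vanishes only at $\pm1$.
* $\chi\in C_c^\infty(\frac34,\frac54)$ satisfies $0\le\chi\le1$, and $\chi=1$ on $[\frac78,\frac98]$.
* $\beta\in C_c^\infty(-1,1)$ satisfies $0\le\beta\le1$ and $\beta(0)=1$.

For $j\ge3$, let $p_j=4^{-j}$ and $\xi_j=1+p_j$. For an irrational $\epsilon_j\in(0,p_j/10)$, put
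$$h_j=\epsilon_j^2/p_j,\qquad B_j(\xi)=h_j\,\beta\big((\xi-\xi_j)/\epsilon_j\big).$$
The inverse Fourier transform is $\check B_j(x)=h_j\epsilon_je^{i\xi_jx}\check\beta(\epsilon_jx)$. For each $q\ge0$,
$$\int W|\check B_j^{(q)}|\,dx\le\frac{C_q}{p_j}\sum_{i\le q}\int\epsilon_j^2\,W(y/\epsilon_j)\,|\check\beta^{(i)}(y)|\,dy.$$
Since $W=o(x^2)$, dominated convergence shows that the right side tends to $0$ as $\epsilon_j\to0$. Choose $\epsilon_j$ so that it is at most $2^{-j}$ for all $q\le j$, and so that $|B_j'|\le2^{-j}/10$.

The $B_j$ have disjoint supports. Their sum $B$ is nonnegative and $C^1$, with $|B'|\le1/10$ and $B(1)=0$. Define
$$\Lambda(\xi)=\Lambda_0(\xi)+B(|\xi|),\qquad\hat K=1-\Lambda,\qquad\hat J(\xi)=\tfrac13\chi(|\xi|).$$
These kernels have the required integrability. Since $\Lambda'\ge9/10$ on $[\frac12,\frac32]$, (H2) holds with $\omega=1$.

**A finite-dimensional system.** Fix a large $j$ and write $\epsilon=\epsilon_j$, $h=h_j$. Let $\gamma=\epsilon/\xi_j$, which is irrational, and let $N=\lfloor1/(3\gamma)\rfloor$. For $\xi\in[\xi_j,\xi_j+\epsilon]$, put $\nu_l=\xi(1+l\gamma)$. Then $\nu_l\in(\frac12,\frac32)$ for $|l|\le N$, and $\chi(\nu_l)=0$ for $|l|>N$.

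We seek $u=z+\bar z$, where $z(x)=\sum_{|l|\le N}z_le^{i\nu_lx}$ has real coefficients. The frequencies of $z^3$ are at least $2$, so $J*z^3=0$. Those of $|z|^2z$ are nonnegative and of the form $\nu_l$. Thus $u$ is a solution provided that
$$G_l(\xi,z):=\Lambda(\nu_l)z_l-\chi(\nu_l)\sum_{l_1-l_2+l_3=l}z_{l_1}z_{l_2}z_{l_3}=0\qquad(|l|\le N).$$

This system has the branch of solutions $z^*(\xi)$ given by $z_0=a:=\sqrt{\Lambda(\xi)}$ and $z_l=0$ for $l\ne0$. The Jacobian along this branch is block diagonal. The block for $l=0$ is $-2a^2$. With $t=l\gamma\xi$, the block for $\{l,-l\}$, $l\ge1$, has determinant
$$D_l=\prod_\pm\big(\Lambda(\xi\pm t)-2a^2\chi(\xi\pm t)\big)-a^4\chi(\xi+t)\chi(\xi-t).$$

If $t\ge1/16$, the two factors have opposite signs because $a$ is small. So $D_l<0$.

If $t<1/16$, then $\chi(\xi\pm t)=1$. Put $E_\pm=\Lambda(\xi\pm t)-\Lambda(\xi)$. We have $E_+E_-\le-0.81t^2$ and $E_++E_-\ge-2B(\xi)$. Hence
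$$D_l=E_+E_--a^2(E_++E_-)\le-0.81t^2+2a^2B(\xi).$$

At $\xi=\xi_j+\epsilon$ we have $B(\xi)=0$, so every $D_l$ is negative.

At $\xi=\xi_j$ we have $t=l\epsilon$ and $a^2B(\xi)=(p_j+h)h=\epsilon^2+h^2\le1.01\epsilon^2$. So $D_l<0$ for $l\ge2$. For $l=1$ we have $E_\pm=\pm\epsilon-h$, and therefore
$$D_1=\epsilon^2+3h^2>0.$$

**Bifurcation.** The Jacobian determinant has opposite nonzero signs at the two ends of the interval. We use Krasnosel'skii's degree argument. For small $\varrho<\min_\xi a$, the Brouwer degree of $G(\xi,\cdot)$ on the $\ell^1$-ball of radius $\varrho$ about $z^*(\xi)$ differs at the two ends. So for some $\xi$ there is a zero $z$ on the boundary of that ball.

This zero has $z_0>0$. It also has $z_l\ne0$ for some $l\ne0$, since otherwise $z=z^*(\xi)$. The ratio $\nu_l/\nu_0=1+l\gamma$ is irrational, so $u=2\sum z_l\cos\nu_lx$ is not periodic. Finally, $\|u\|_\infty\le4a$, which tends to $0$ as $j\to\infty$. ∎

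## 6. Proof of Theorem 3

We follow the scheme of [FS, CS], with the scale-of-spaces method of [VvG]. There are two changes. Wiener's lemma replaces the Fredholm theory. Also, the derivative of the shift falls on the test functions that define $Q$, so solutions need not be differentiable.

**Linear theory.** The function $d$ is analytic in $|\operatorname{Im}\xi|<\eta_0$, and it tends to $1$ uniformly there as $|\operatorname{Re}\xi|\to\infty$. So it has finitely many real zeros. For some $\eta_*\in(0,\eta_0)$, it has no other zeros in $|\operatorname{Im}\xi|\le\eta_*$. Let $0<\eta<\eta_*$.

Apply Wiener's lemma to the kernels $e^{\mp\eta x}K$. It shows that $L$ is invertible on each of the two spaces $e^{\pm\eta x}C_b(\mathbb R)$. Their sum is $C_\eta$, so $L$ maps $C_\eta$ onto itself.

Let $u\in C_\eta$ satisfy $Lu=0$, and put $f=L(1_{x>0}u)=-L(1_{x<0}u)$. The two expressions show that $f=O(e^{-\eta_0|x|})$. For $\psi\in C_c^\infty$, Fourier inversion gives
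$$\psi*u(x)=\frac1{2\pi}\Big(\int_{\operatorname{Im}\xi=-\eta_*}-\int_{\operatorname{Im}\xi=\eta_*}\Big)e^{i\xi x}\,\hat\psi\,\Lambda^{-1}\hat f\,d\xi.$$
By the residue theorem, $\psi*u$ lies in a fixed finite-dimensional space of exponential polynomials, whose frequencies are the real zeros of $d$. Letting $\psi\to\delta_0$, so does $u$.

On functions $e^{i\xi_0x}p(x)$ with $p$ polynomial, $L$ acts through the Taylor series of $\Lambda$ at $\xi_0$. The Smith normal form of this series shows that the kernel on such functions has dimension equal to the order of $d$ at $\xi_0$. Thus $E$ has the stated dimension and does not depend on $\eta$.

Choose a basis $(e_i)$ of $E$ and functions $\psi_i\in C_c^\infty(\mathbb R,\mathbb R^n)$ with $\int\psi_i\cdot e_j=\delta_{ij}$. Put
$$Qu=\sum_i\Big(\int\psi_i\cdot u\Big)e_i.$$
Let $\mathcal Gf$ be the unique solution of $Lu=J*f$ with $Qu=0$. By the open mapping theorem, $\mathcal G$ is bounded on each $C_\eta$ with $0<\eta<\eta_*$. By uniqueness, it does not depend on $\eta$.

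**The manifold.** Fix $\eta$ and put $\lambda=\eta/(k+1)$. Multiply $g$ by a smooth cutoff at scale $r$ that equals $1$ for $|u|\le r$, and call the result $\tilde g$. For small $r$,
$$\|\mathcal G\|_{C_{j\lambda}\to C_{j\lambda}}\sup|D\tilde g|\le\tfrac12\qquad(1\le j\le k+1).$$
The solutions in $C_\eta$ of the modified equation are exactly the fixed points of $u=v+\mathcal G\tilde g(u)$ with $v\in E$. For each $v$ there is a unique fixed point $\Phi(v)$. The map $\Phi:E\to C_\lambda$ is Lipschitz, with $\Phi(0)=0$ and $Q\Phi(v)=v$.

**Smoothness.** For $1\le j\le k$, say that a sequence *$j$-converges* if it is bounded in $C_{j\lambda}$ and converges locally uniformly. This implies convergence in $C_\eta$, so $\mathcal G$ preserves $j$-convergence. The Neumann series then gives:

(∗) Suppose that continuous matrix functions $B_i$ converge locally uniformly to $B$, with $|B_i|\le\sup|D\tilde g|$. If $f_i$ $j$-converges to $f$, then $(\mathrm{Id}-\mathcal GB_i)^{-1}f_i$ $j$-converges to $(\mathrm{Id}-\mathcal GB)^{-1}f$.

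We show by induction on $p=|\alpha|\le k$ that $\partial_v^\alpha\Phi(v)(x)$ exists, is jointly continuous in $(v,x)$, and is bounded in $C_{p\lambda}$ uniformly in $v$. Let $B(v)=D\tilde g(\Phi(v))$. Let $\nabla_t$ denote the difference quotient with step $t$ in the direction $e_i$.

For $p=1$, we have $\nabla_t\Phi=(\mathrm{Id}-\mathcal GB_t)^{-1}e_i$. Here $B_t$ is the average of $D\tilde g$ on the segment from $\Phi(v)$ to $\Phi(v+te_i)$. By (∗), $\partial_i\Phi=(\mathrm{Id}-\mathcal GB(v))^{-1}e_i$, and this has the required properties. In particular $\partial_i\Phi(0)=e_i$.

Suppose the claim holds up to order $p<k$, and let $w=\partial^\alpha\Phi$ with $|\alpha|=p$. Differentiation passes through $\mathcal G$ because $\mathcal G$ preserves $j$-convergence. So
$$w=\partial^\alpha v+\mathcal G(Bw+P_\alpha).$$
Here $P_\alpha$ is a sum of terms $D^l\tilde g(\Phi)[\partial^{\alpha_1}\Phi,\dots,\partial^{\alpha_l}\Phi]$, with $2\le l\le p$, $|\alpha_i|\ge1$ and $\sum\alpha_i=\alpha$. Therefore
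$$\nabla_tw=\big(\mathrm{Id}-\mathcal GB(v+te_i)\big)^{-1}\mathcal G\big((\nabla_tB)\,w(v)+\nabla_tP_\alpha\big).$$
By the induction hypothesis and the mean value theorem, $(\nabla_tB)w(v)+\nabla_tP_\alpha$ $(p+1)$-converges as $t\to0$. Its limit is jointly continuous, and is bounded in $C_{(p+1)\lambda}$ uniformly in $v$. So (∗) completes the induction.

All these limits also hold in $C_\eta$. Hence $\Phi\in C^k(E,C_\eta)$.

**The vector field.** The set $\Phi(E)$ is translation invariant. So $\phi_tv=Q\tau_t\Phi(v)$ defines a flow with $\tau_t\Phi(v)=\Phi(\phi_tv)$. Differentiating $\int\psi_i(x-t)\cdot\Phi(v)(x)\,dx$ in $t$ shows that this flow is generated by
$$h(v)=-\sum_i\Big(\int\psi_i'\cdot\Phi(v)\Big)e_i.$$
This is a bounded linear function of $\Phi(v)\in C_\eta$, so $h$ is $C^k$. ∎

## 7. Proof of Theorem 4

Let $K=e^{-x}1_{x>0}$, so that $d(\xi)=i\xi/(1+i\xi)$. Put $\tilde W(y)=\int_0^\infty e^{-t}W(y+t)\,dt$. Let $p$ be the probability density on $(0,\infty)$ proportional to $1/(\tilde W(y)\langle y\rangle^2)$. Since $\tilde W$ is subexponential,
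$$\int e^{\eta y}p(y)\,dy=\infty\qquad\text{for all }\eta>0.$$
Put $J=K*p$. Then $\int WJ=\int\tilde Wp<\infty$. Since $u-K*u=K*u'$, every bounded solution of $u'=p*g(u)$ solves (1).

**A front that overshoots.** Fix $\varepsilon>0$, and let $\lambda>0$ solve $\lambda=\varepsilon\int p(y)e^{-\lambda y}dy$. Let $\gamma$ be bounded and Lipschitz, with $\gamma(u)=\varepsilon u$ on $[0,\frac14]$ and $\gamma\ge0$ on $[0,\infty)$.

The function $e^{\lambda x}/4$ solves $u'=p*\gamma(u)$ for $x\le0$. Its continuation to $x>0$ is a Lipschitz Volterra problem, which has a unique global solution. This solution is nondecreasing. By Gronwall's inequality, it depends continuously, on compact intervals, on $\gamma$ in the supremum norm over $[0,\infty)$.

Take first $\gamma_0(u)=\varepsilon\max\{0,\min\{u,1-u\}\}$. We claim that the solution exceeds $1$. The argument is the Laplace transform argument familiar from the oscillation theory of delay equations.

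Suppose that $u\le1$ everywhere. Then $u$ increases to a positive zero of $\gamma_0$, which must be $1$. After a translation, $v=1-u$ satisfies $v(0)=1/2$ and
$$-v'(x)\ge\varepsilon\int_0^xp(y)v(x-y)\,dy\qquad(x\ge0).$$
Since $v$ is nonincreasing, $-v'\ge\varepsilon v/2$ for large $x$. So $\int_0^\infty e^{\eta x}(-v')\,dx<\infty$ for $\eta=\varepsilon/4$. But by Tonelli's theorem this integral is at least
$$\varepsilon\int_0^\infty e^{\eta y}p(y)\,dy\int_0^\infty e^{\eta x}v(x)\,dx=\infty.$$
This contradiction proves the claim.

Now approximate $\gamma_0$ uniformly on $[0,\infty)$ by an admissible $\gamma\in C^1$, supported in $[-1,1]$ and with $|\gamma'|\le2\varepsilon$. For a close approximation, the solution still exceeds $1$. Then $\gamma(u)\in L^1$, so $u'\in L^1$. Thus $u$ has a finite limit $\ell>1$ at $+\infty$.

**The nonlinearity.** Let $\gamma_j,u_j,\ell_j$ be these objects for $\varepsilon=1/j$. Put
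$$a_j=4^{-j},\qquad b_j=\frac{a_j}{10\ell_j},\qquad g(u)=\sum_{j\ge1}b_j\,\gamma_j\Big(\frac{u-a_j}{b_j}\Big).$$
The summands have disjoint supports, and their derivatives tend to $0$ uniformly. So $g\in C^1$ and $g(0)=g'(0)=0$.

The function $w_j=a_j+b_ju_j$ is a nonconstant solution with values in $[a_j,1.1a_j]$. It tends to $c_j=1.1a_j$ at $+\infty$. Since $\ell_j>1$, the function $g$ vanishes near $c_j$. So all constants near $c_j$ are solutions.

Given $r>0$, choose $j$ with $2a_j<r$. Suppose that $\pi$ is a continuous injection into $\mathbb R$ of the set of continuous solutions with norm at most $r$. It maps the constants near $c_j$ onto a neighborhood of $\pi(c_j)$. As $t\to\infty$, $\tau_tw_j\to c_j$ locally uniformly. So for large $t$, the nonconstant solution $\tau_tw_j$ has the same image as a constant. This contradicts injectivity. ∎
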